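\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\BR{\mathbb R}\def\BC{\mathbb C}\def\BZ{\mathbb Z}
\def\bQ{\mathbf Q}\def\bR{\mathbf R}\def\bS{\mathbf S}\def\bD{\mathbf D}
\def\bt{\mathbf t}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\ba{\mathbf a}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\mom{\mathsf p}\def\sw{\mathsf w}\def\qe{\mathfrak q}\def\vp{\varphi}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}\def\Dom{\operatorname{Dom}}\def\diag{\operatorname{diag}}

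\title{$Q$-operators and the spectrum of the flavored Toda chain at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Baxter $Q$-operators of the open flavored Toda chains of Jeong, Kimura and Lee to closed chains, with arbitrary length, flavors and real parameters. At fixed total momentum these operators form a commuting family of normal trace class operators. We deduce that the Hamiltonians and their modular duals are strongly commuting self-adjoint operators with an orthonormal basis of joint eigenfunctions, and that the eigenvalues obey two Baxter equations. The case without flavors is the periodic relativistic Toda chain. We also show that the spectrum is invariant under all permutations of the flavors and empty sites. Finally, we remove all flavors from the open chain by an explicit unitary operator, and thereby diagonalize its $Q$-operator.
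\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}

A Baxter operator encodes the unbounded Hamiltonians of an integrable system in a family of bounded integral operators. For the open $q$-deformed Toda chain, Schrader and Shapiro \cite{SS} realized it by cluster mutations and found its spectral decomposition. Jeong, Kimura and Lee \cite{JKL} added flavors. They proved that the resulting $Q$-operators commute, that they generate the transfer matrix of an open chain, and that flavors can be moved along the chain if their order is kept. Their results on the Hamiltonians are algebraic. They leave open the diagonalization of the $Q$-operators and the passage to finite bulk coupling, which for the integrable system means closing the chain.

In this paper we treat both problems. We extend the three results of \cite{JKL} to closed chains, as statements about operators on a Hilbert space, and we prove a spectral theorem for both the closed and the open chain.

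\medskip

Fix $N\ge2$ and $b>0$. Let $\vp$ be Faddeev's quantum dilogarithm and $\zeta$ the associated constant (Appendix~\ref{app:special}), and put
\[
\omega=\tfrac12(b+b^{-1}),\qquad c_b=i\omega,\qquad p_k=\tfrac1{2\pi i}\partial_{x_k}.
\]
Sites are labeled modulo $N$. Choose any set of sites $F$ and flavor parameters $m_k\in\BR$ for $k\in F$. For $k\notin F$ we set $m_k=\infty$, meaning that $e^{-2\pi bm_k}=0$ and $\vp(z-m_k)=1$. Choose couplings $\kappa_1,\dots,\kappa_N\in\BR$ and set $\Theta_k=\diag(1,e^{2\pi b\kappa_k})$. With the Lax matrices of \cite{JKL}, the transfer matrix is defined by
\begin{gather*}
L_k(u)=\begin{pmatrix}1+e^{2\pi b(p_k+u)}&e^{2\pi b(p_k+x_k+u)}+e^{2\pi b(x_k+u-m_k)}\\ e^{-2\pi bx_k}&e^{2\pi b(u-m_k)}\end{pmatrix},\\
\bt(u)=\Tr_{\BC^2}L_N(u)\Theta_N\cdots L_1(u)\Theta_1=\sum_{r=0}^NH^b_r\,e^{2\pi bru}.
\end{gather*}
Up to translations of the $x_k$, only $\kappa=\sum_k\kappa_k$ matters. The bulk coupling is $\qe=e^{2\pi b\kappa}$, and the open chain is $\qe=0$. Replacing $b$ by $b^{-1}$ gives the modular dual Hamiltonians. We write $H_r^\beta$, $\beta\in\{b,b^{-1}\}$, for the two families.

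We fix the total momentum $\mom\in\BR$. Thus our Hilbert space $\cH$ consists of the functions on $\BR^N$ which satisfy $f(\bx+\rho)=e^{2\pi i\mom\rho}f(\bx)$ and are square integrable on $V=\{x_N=0\}$. A scalar added to a vector is always added to every coordinate. To a pair $(\bx,\by)$ we attach the variables
\begin{equation}\label{eq:ts}
t_k=y_k-x_k,\qquad s_k=x_k-y_{k-1}+\kappa_k,
\end{equation}
and we put
\begin{gather*}
K_u(t)=\frac{e^{2\pi it(u-c_b)}}{\zeta\,\vp(t-c_b)},\qquad G_{k,u}(s)=\frac{\vp(s+u-m_k)}{\vp(s)},\\
\cA_u(t,s)=\prod_{k=1}^NK_u(t_k)\,G_{k,u}(s_k)\,\vp(t_k+s_k).
\end{gather*}
For $0<\Im u<2\omega$ and $\max(0,\Im u-\omega)<\sigma<\min(\Im u,\omega)$, define
\begin{equation}\label{eq:Q}
\bQ(u)f(\bx)=e^{-2\pi\sigma\mom}\int_{\BR^N}\cA_u(t+i\sigma,s-i\sigma)f(\by)\,d\by .
\end{equation}
If $\kappa_2=\dots=\kappa_N=0$ and $\kappa_1\to-\infty$, then $\cA_u$ tends pointwise to the kernel of the open $Q$-operator of \cite{JKL}.

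Our first result extends the commutativity theorem \cite[Theorem 1.1]{JKL} to finite coupling.

\begin{Theorem}[Propositions \ref{prop:trace} and \ref{prop:comm}]\label{thm:Q}
The operator $\bQ(u)$ is of trace class on $\cH$, independent of $\sigma$, and holomorphic in the strip $0<\Im u<2\omega$. For all $u,v$ in this strip,
\[
[\bQ(u),\bQ(v)]=[\bQ(u),\bQ(v)^*]=0 .
\]
\end{Theorem}

Commutativity with the adjoints is what leads to a spectral theorem. The Hamiltonians are positive symmetric operators on a space $\cD$ of entire test functions (Section~\ref{sec:chain}), and we keep the same symbols for their Friedrichs extensions. The following is our main result.

\begin{Theorem}[Section \ref{sec:eigen}]\label{thm:spectrum}
There is an orthonormal basis $(\psi_n)$ of $\cH$ such that
\[
\bQ(u)\psi_n=Q_n(u)\psi_n,\qquad H^\beta_r\psi_n=E^\beta_{n,r}\psi_n\qquad(0\le r\le N,\ \beta=b^{\pm1}).
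\]
In particular, all the $H_r^\beta$ commute strongly. Moreover:
\begin{enumerate}
\item $H_r^\beta$ has compact resolvent for $1\le r\le N-1$. If $\beta<1$, it is essentially self-adjoint on $\cD$.
\item $Q_n$ extends meromorphically to $\BC$, with poles only in the sets $m_k+2c_b+ib\BZ_{\ge0}+ib^{-1}\BZ_{\ge0}$, $k\in F$. It tends to $1$ as $\Re u\to-\infty$ along $\Im u=\omega/2$.
\item For both values of $\beta$,
\begin{equation}\label{eq:TQ}
\Bigl(\sum_{r=0}^NE^\beta_{n,r}e^{2\pi\beta r(u-i\beta/2)}\Bigr)Q_n(u)=Q_n(u-i\beta)+\Delta_\beta(u)\,Q_n(u+i\beta),
\end{equation}
where $\Delta_\beta(u)=(-1)^Ne^{2\pi\beta(\kappa+\mom+Nu)}\prod_{k\in F}\bigl(1-e^{2\pi\beta(u-m_k)}\bigr)$.
\end{enumerate}
\end{Theorem}

At $\qe=0$ the last term of \eqref{eq:TQ} is absent, and one finds the shifted quotient of \cite[Theorem 1.2]{JKL}. For $F=\varnothing$ the system is the periodic relativistic Toda chain. Halln\"as and Ruijsenaars \cite[Section 1]{HR} describe the promotion of its Hamiltonians to commuting self-adjoint operators as a problem that had been open for decades. Theorem~\ref{thm:spectrum} solves it for all $N$ and $b$. We know of no earlier solution for general $N$.

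The moves of \cite[Theorem 1.3]{JKL} preserve the order of the flavors. For unitary equivalence this restriction is unnecessary.

\begin{Theorem}[Section \ref{sec:permute}]\label{thm:permute}
Suppose that two closed chains have the same $b$, $\mom$ and $\kappa_k$, and that their lists $(m_1,\dots,m_N)\in(\BR\cup\{\infty\})^N$ differ by a permutation. Then a single unitary operator intertwines all their $Q$-operators and Hamiltonians.
\end{Theorem}

For the open chain, even the number and the values of the flavors are immaterial. Let $F\subseteq\{2,\dots,N\}$. The operator of \cite{JKL} is the ordered product
\[
\mathring\bQ^F(u)=\vp(p_1+u)\prod_{k=2}^N\vp(x_k-x_{k-1}+u-m_k)\,\vp(p_k+x_k-x_{k-1}+u)\,\vp(p_k+u),
\]
with $k$ increasing to the right. It is unitary on $L^2(\BR^N)$ for $u\in\BR$.

\begin{Theorem}[Section \ref{sec:open}]\label{thm:open}
There is an explicit unitary operator $W$, a finite product of quantum dilogarithms, their inverses and Gaussians, such that
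\[
\mathring\bQ^F(u)=W\,\mathring\bQ^\varnothing(u)\,W^{-1}\qquad\text{for all }u\in\BR .
\]
Hence the family $\mathring\bQ^F(u)$ is unitarily equivalent to multiplication by $\prod_{\alpha=1}^N\vp(u+a_\alpha)$ on the symmetric functions of $\ba\in\BR^N$ that are square integrable for the measure
\begin{equation}\label{eq:Sklyanin}
\frac1{N!}\prod_{j<k}4\sinh\pi b(a_j-a_k)\,\sinh\pi b^{-1}(a_j-a_k)\,d\ba .
\end{equation}
\end{Theorem}

This identifies the parameters of the normalized scalar $Q$-function of \cite{JKL} with joint spectral data.

\medskip

We now describe the closest earlier work. Babelon, Kozlowski and Pasquier \cite{BKP} constructed commuting $Q$-operators and derived Baxter equations for homogeneous closed chains. Their Lax matrix covers $F=\varnothing$ and the fully flavored chain with equal parameters. For $F=\varnothing$, Hilbert--Schmidt kernel functions were found in \cite[Appendix B]{HR}. The plan of defining self-adjoint Hamiltonians through such kernels is due to Ruijsenaars and is explained in \cite{HR}. Related results for the modular XXZ chain are in \cite{BT,DKM}. We follow Pasquier and Gaudin \cite{PG} in reducing commutativity to one-dimensional integrals and in deriving the Baxter equation by triangularization. What we add for closed chains is the treatment of arbitrary flavors, the normality and completeness statements, the identification of the self-adjoint Hamiltonians, and Theorem~\ref{thm:permute}.

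We do not prove that the joint spectrum of the closed chain is simple, and we do not characterize the solutions of \eqref{eq:TQ} that occur.

\subsection*{Organization of the paper}
Section~\ref{sec:chain} describes the Hamiltonians and their domains. Section~\ref{sec:Q} develops the $Q$-operator. Section~\ref{sec:spectrum} treats the spectrum of the closed chain, and Section~\ref{sec:open} that of the open chain. Section~\ref{sec:examples} contains examples. Appendix~\ref{app:special} collects facts on special functions, and Appendix~\ref{app:proofs} proves three lemmas.

\section{Closed flavored Toda chain}\label{sec:chain}

Put $d_k=x_k-x_{k-1}+\kappa_k$. By a \emph{linear form} we mean a real linear combination of $1$, the $p_k$ and the $d_k$. Linear forms are self-adjoint on $\cH\cong L^2(\BR^{N-1})$, and $\sum p_k=\mom$, $\sum d_k=\kappa$. Inner products are linear in the first argument.

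Call a pair $(I,J)$ of sets of sites \emph{admissible} if $J\setminus I\subseteq F$ and if $k\in I$ implies $k+1\notin J$. Then
\begin{equation}\label{eq:H}
H_r^\beta=\sum_{\substack{(I,J)\text{ admissible}\\|I\cup J|=r}}e^{2\pi\beta\ell_{I,J}},\qquad
\ell_{I,J}=\sum_{k\in I}p_k+\sum_{k\in J}d_k-\sum_{k\in J\setminus I}m_k .
\end{equation}
To see this, expand the trace into monomials. The set $J$ records the sites that contribute from the second column of $L_k\Theta_k$, and $I$ records those whose contribution contains $p_k$. The operators $H_0^\beta$ and $H_N^\beta$ are scalars.

Write $|\bx|=\max_{j,k}|\Re(x_j-x_k)|$. Let $\cD$ be the space of entire $f\in\cH$ such that, for every $A>0$, the function $e^{A|\bx|}f$ is bounded on $\{\max_k|\Im x_k|\le A\}$. It is preserved by $e^\ell$ for each linear form $\ell$.

\begin{Lemma}\label{lem:core}
For linear forms $\ell_1,\dots,\ell_n$, the space $\cD$ is dense in $\bigcap_j\Dom e^{\ell_j}$ for the joint graph norm.
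\end{Lemma}
\begin{proof}
If $w$ is a linear form, then $e^{\ell_j}e^{i\tau w}=e^{c_j\tau}e^{i\tau w}e^{\ell_j}$ with constants $c_j$. So $e^{i\tau w}$ is a strongly continuous, exponentially bounded group on the intersection. Its averages against Gaussians of shrinking width therefore converge strongly to the identity there. Apply these averages for $w=p_k$ and then for $w=x_k-x_N$, $k<N$. On $V$ this is convolution with a Gaussian followed by multiplication by a Gaussian, and the result lies in $\cD$.
\end{proof}

Thus the Friedrichs extension of $H_r^\beta$ is the operator of the closed form $\sum\|e^{\pi\beta\ell_{I,J}}f\|^2$ on $\bigcap\Dom e^{\pi\beta\ell_{I,J}}$, with $(I,J)$ as in \eqref{eq:H}.

\begin{Proposition}\label{prop:compact}
For $1\le r\le N-1$, the operator $H_r^\beta$ has compact resolvent.
\end{Proposition}
\begin{proof}
Consider the pairs with $|I|=r$ and either $J=\varnothing$, or $J=\{j\}$ with $j\in I$ and $j-1\notin I$. Their forms $\ell_{I,J}$ span all linear forms modulo constants. By cyclic symmetry their sum is a constant. Hence, modulo constants, $0$ is an interior point of their convex hull.

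For $f\in\cD$ we have $\|e^{(\ell+\ell')/2}f\|^2=|(e^\ell f,e^{\ell'}f)|\le\|e^\ell f\|\,\|e^{\ell'}f\|$, so $\ell\mapsto\|e^\ell f\|$ is convex. For small $\epsilon>0$ it follows that $\|e^{\pm\epsilon p_k}f\|^2$ and $\|e^{\pm\epsilon d_k}f\|^2$ are at most $C(H_r^\beta f,f)$. By Rellich's criterion the form domain embeds compactly in $\cH$.
\end{proof}

\section{Baxter $Q$-operator at finite coupling}\label{sec:Q}

\subsection{Integral operators}

Write $\eta=\Im u$ and $z_\pm=\max(\pm\Re z,0)$. For bounded imaginary parts and away from the poles, \eqref{eq:asym} gives, locally uniformly in $u$,
\begin{equation}\label{eq:bounds}
|K_u(t)|\le Ce^{-2\pi[(\eta-\Im t)t_++(\omega-\eta)t_-]},\qquad
|G_{k,u}(s)|\le\begin{cases}Ce^{2\pi s_+\Im s},&k\notin F,\\ Ce^{-2\pi\eta s_+},&k\in F.\end{cases}
\end{equation}
The variables \eqref{eq:ts} satisfy
\begin{equation}\label{eq:relations}
s_k+t_{k-1}=d_k,\qquad s_k+t_k=y_k-y_{k-1}+\kappa_k,\qquad\sum_k(t_k+s_k)=\kappa .
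\end{equation}
The kernel of \eqref{eq:Q} on $V\times V$ is
\begin{equation}\label{eq:reduced}
\cK_u(t,s)=\int_{\BR+i\sigma}e^{2\pi i\mom\rho}\cA_u(t+\rho,s-\rho)\,d\rho .
\end{equation}

\begin{Proposition}\label{prop:trace}
For $0<\eta<2\omega$, the kernel \eqref{eq:reduced} is independent of $\sigma$ and holomorphic in $u$. It is $O(e^{-\delta(|\bx|+|\by|)})$ on $V\times V$ for some $\delta>0$, together with all its derivatives, locally uniformly in $u$. In particular, $\bQ(u)$ is of trace class and holomorphic in $u$.
\end{Proposition}
\begin{proof}
The conditions on $\sigma$ keep all poles off the contour. They also allow us to choose $\theta$ with $\max(0,\eta-\omega)<\theta<\min(\sigma,\eta-\sigma)$. Multiply $\cA_u(t+i\sigma,s-i\sigma)$ by $e^{2\pi\theta\sum(t_k+s_k)}$, which is constant by \eqref{eq:relations}. By \eqref{eq:bounds}, the product decays exponentially in every variable. The rates, divided by $2\pi$, are
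\begin{equation}\label{eq:rates}
\begin{array}{c|c|c|c|c}
(t_k)_+&(t_k)_-&(s_k)_+,\ k\notin F&(s_k)_+,\ k\in F&(s_k)_-\\ \hline
\eta-\sigma-\theta&\omega-\eta+\theta&\sigma-\theta&\eta-\theta&\theta
\end{array}
\end{equation}
and all are positive. For $\bx,\by\in V$ and real $\rho$, the relations \eqref{eq:relations} and $t_N=0$ give
\[
\textstyle\sum_k(|t_k+\rho|+|s_k-\rho|)\ge c(|\bx|+|\by|+|\rho|)-C,\qquad c>0 .
\]
This proves the bound on $\cK_u$, and Cauchy's theorem gives independence of $\sigma$. The bound persists when $\bx,\by$ have small imaginary parts, so Cauchy's estimates give it for the derivatives. An operator whose kernel is a Schwartz function is of trace class.
\end{proof}

\begin{Lemma}\label{lem:domain}
Let $\eta=\omega$, $0<a<\omega$, and let $(I,J)$ be admissible. Then $\bQ(u)\cH\subseteq\Dom e^{2\pi a\ell_{I,J}}$.
\end{Lemma}
\begin{proof}
Let $e_k$ and $j_k$ be the indicators of $I$ and $J$. Admissibility says that $e_k+j_{k+1}\le1$, and that $j_k\le e_k$ for $k\notin F$. Take $\sigma=2\theta$ with $0<3\theta<\omega-a$.

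Up to an entire scalar function of $\tau$, the kernel of $e^{2\pi i\tau\ell_{I,J}}\bQ(u)$ arises from that in \eqref{eq:Q} by the shifts $t_k\mapsto t_k-\tau e_k$, $s_k\mapsto s_k+\tau e_k$ and multiplication by $e^{2\pi i\tau\sum_J(s_k+t_{k-1})}$. Let $\Im\tau=-a'$ with $0\le a'\le a$. No pole is met, because $\sigma+a<\omega$. The rates \eqref{eq:rates} become
\[
\omega-3\theta-a'(e_k+j_{k+1}),\quad\theta+a'j_{k+1},\quad\theta+a'(e_k-j_k),\quad\omega-\theta-a'j_k,\quad\theta+a'j_k,
\]
which are positive. So for $f\in\cH$ the orbit $e^{2\pi i\tau\ell_{I,J}}\bQ(u)f$ extends to a continuous $\cH$-valued function on $-a\le\Im\tau\le0$, holomorphic in the interior. This is equivalent to the assertion.
\end{proof}

\begin{Lemma}\label{lem:limit}
For $f\in\cD$, we have $\bQ(u)f\to f$ in $\cH$ as $\Re u\to-\infty$ with $\eta=\omega/2$.
\end{Lemma}
\begin{proof}See Appendix~\ref{pf:limit}.\end{proof}

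\subsection{Commutativity}

Put $h=c_b/2$. For real $u$, the choice $\sigma=\omega/2$ gives
\[
\bQ(u+c_b)=\zeta^{-N}e^{2\pi ih(Nu+\mom)}\bR(u),
\]
where $\bR(u)$ has the following kernel on $\BR^N\times\BR^N$:
\[
\cR_u(t,s)=\prod_k\sw_{u,m_k}(t_k,s_k)\,\vp(t_k+s_k),\qquad
\sw_{u,m}(t,s)=\frac{e^{2\pi iut}\,\vp(s+h+u-m)}{\vp(t-h)\,\vp(s-h)} .
\]
We write $\cR_u[\bx,\by]$ when $t,s$ are given by \eqref{eq:ts}. For real arguments and $m\in\BR\cup\{\infty\}$, set
\[
\cI(x,x';z,z')=\int_\BR\sw_{u,m}(y-x,x'-y)\,\overline{\sw_{v,m}(y-z,z'-y)}\,dy .
\]

\begin{Lemma}\label{lem:star}
With $\chi(D)=e^{-2\pi ivD}\vp(u-v-D)/\vp(-D)$, which does not depend on $m$,
\[
\cI(x,x';z,z')=\frac{\chi(z'-x')}{\chi(z-x)}\,\frac{\vp(z'-z)}{\vp(x'-x)}\,\cI(-z',-z;-x',-x).
\]
\end{Lemma}
\begin{proof}See Appendix~\ref{pf:star}.\end{proof}

\begin{Proposition}\label{prop:comm}
For $u,v$ in the strip, $\bQ(u)$ commutes with $\bQ(v)^*$ and with $\bQ(v)$. For real $u,v$ and all $\bx,\bz\in\BR^N$,
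\begin{equation}\label{eq:pointwise}
\int_{\BR^N}\cR_u[\bx,\by]\,\cR_v[\by,\bz]\,d\by=\int_{\BR^N}\cR_v[\bx,\by]\,\cR_u[\by,\bz]\,d\by .
\end{equation}
\end{Proposition}
\begin{proof}
Let $u,v$ be real. All compositions of kernels converge absolutely by \eqref{eq:rates}. At site $k$, abbreviate
\[
(x,x';z,z')=(x_{k-1},x_k+\kappa_k;z_{k-1},z_k+\kappa_k),\qquad m=m_k .
\]
The kernel of $\bR(u)\bR(v)^*$ is $\int\cR_u[\bx,\by]\overline{\cR_v[\bz,\by]}\,d\by$. Here the unimodular factors $\vp(y_k-y_{k-1}+\kappa_k)$ cancel. Since $\sw$ is a function of $t$ times a function of $s$, the integral factorizes into $\prod_k\cI(x,x';z,z')$, with $y=y_{k-1}$.

The kernel of $\bR(v)^*\bR(u)$ is $\int\overline{\cR_v[\by,\bx]}\cR_u[\by,\bz]\,d\by$. With $y=-y_k-\kappa_k$ it factorizes into
\[
\prod_k\frac{\vp(z'-z)}{\vp(x'-x)}\,\cI(-z',-z;-x',-x).
\]
The two kernels agree by Lemma~\ref{lem:star}, because the ratios $\chi(z_k-x_k)/\chi(z_{k-1}-x_{k-1})$ cancel around the chain.

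The commutator $[\bQ(u),\bQ(v)^*]$ is holomorphic in $u$, antiholomorphic in $v$, and zero for $\Im u=\Im v=\omega$. So it vanishes identically. In particular $\bQ(v)$ is normal, and Fuglede's theorem gives $[\bQ(u),\bQ(v)]=0$.

Finally, let $C(\bx,\bz)$ be the difference of the two sides of \eqref{eq:pointwise}. It is continuous and independent of $\mom$, and it decays exponentially modulo simultaneous translations. We have shown that $\int e^{2\pi i\mom\rho}C(\bx,\bz+\rho)\,d\rho=0$ for every real $\mom$. Hence $C=0$.
\end{proof}

\subsection{Baxter equation}

\begin{Lemma}\label{lem:PG}
With $\bt$ acting on $\bx$, the following identity of meromorphic functions holds, also for complex $\kappa_k$:
\[
\bt(u-ib/2)\cA_u(t,s)=\cA_{u-ib}(t,s)+e^{-2\pi b\mom}\Delta_b(u)\,\cA_{u+ib}(t+ib,s-ib).
\]
\end{Lemma}
\begin{proof}
The variable $x_k$ enters $\cA_u$ only through $\phi_u=K_u(t_k)G_{k,u}(s_k)$. Put $q=e^{\pi ib^2}$ and $z=q^{-1}e^{2\pi bu}$. Let $P=e^{2\pi bp_k}$, the shift $x_k\mapsto x_k-ib$, and let
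\[
X=e^{2\pi bx_k},\quad T=e^{2\pi bt_k},\quad S=e^{2\pi bs_k},\quad\mu=e^{-2\pi bm_k}.
\]
The functional equation in \eqref{eq:basic} gives
\[
\varpi:=\frac{zP\phi_u}{\phi_u}=(T-1)\frac{1+\mu zS}{1+q^{-1}S},\qquad
\frac{\phi_{u-ib}}{\phi_u}=T(1+\mu zS),\qquad
\frac{P\phi_{u+ib}}{\phi_u}=\frac{1-T^{-1}}{q^2z(1+q^{-1}S)} .
\]
Since $e^{2\pi b(p_k+x_k)}=q^{-1}XP$, we get $\bt(u-ib/2)\cA_u=\cA_u\Tr(M_N\cdots M_1)$ with the scalar matrices
\[
M_k=\begin{pmatrix}1+\varpi&X(q^{-1}\varpi+\mu z)\\X^{-1}&\mu z\end{pmatrix}\Theta_k,\qquad
\det M_k=e^{2\pi b\kappa_k}\varpi\,(\mu z-q^{-1}).
\]
The column vectors $v_k=(1,e^{-2\pi by_k})$ satisfy $M_kv_{k-1}=T(1+\mu zS)v_k$. So $v_0=v_N$ is an eigenvector of $M_N\cdots M_1$ with eigenvalue $\cA_{u-ib}/\cA_u$. The other eigenvalue is the product over $k$ of
\[
\frac{\det M_k}{T(1+\mu zS)}=-e^{2\pi b(\kappa_k+u)}\bigl(1-\mu e^{2\pi bu}\bigr)\frac{P\phi_{u+ib}}{\phi_u} .
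\]
Adding the two eigenvalues proves the lemma.
\end{proof}

The shifts in Lemma~\ref{lem:PG} may leave the strip and may cross poles. We handle the first difficulty by continuing $\cK_u$, and the second by making the couplings complex. Treat $t,s\in\BC^N$ as independent variables. Let $\Omega$ be the open convex set of $(u,t,s)$ for which some real $\sigma$ satisfies, for all $k$,
\begin{equation}\label{eq:Omega}
\Im(t_k+s_k)<\omega,\qquad\sigma>-\Im t_k,\qquad\Im s_k+\eta-\omega<\sigma<\Im s_k+\omega .
\end{equation}

\begin{Lemma}\label{lem:continue}
The function $\cK_u(t,s)$ extends holomorphically to $\Omega$. The extension is the integral \eqref{eq:reduced} over a contour that follows $\BR+i\sigma$ and is lowered to the right of all poles. It satisfies
\[
\cK_u(t+a,s-a)=e^{-2\pi i\mom a}\cK_u(t,s)\quad(a\in\BC),\qquad|\cK_u(t,s)|\le Ce^{A\sum(|\Re t_k|+|\Re s_k|)},
\]
with $A,C$ locally uniform in $(u,\Im t,\Im s)$. For real $t,s$ and $|\eta|\le\epsilon$ small, one can take $A=O(\epsilon)$.
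\end{Lemma}
\begin{proof}See Appendix~\ref{pf:continue}.\end{proof}

For $f,g\in\cD$, the function
\[
B_u(f,g)=\int_{V\times V}\overline{g(\bx)}\,\cK_u(t,s)f(\by)\,d\bx\,d\by
\]
is therefore holomorphic in the half-plane $\eta<2\omega$. It equals $(\bQ(u)f,g)$ when $\eta>0$.

\begin{Proposition}\label{prop:weak}
For $f,g\in\cD$, $\beta=b^{\pm1}$ and $\eta<2\omega-\beta$,
\begin{equation}\label{eq:weak}
\sum_{r}e^{2\pi\beta r(u-i\beta/2)}B_u(f,H_r^\beta g)=B_{u-i\beta}(f,g)+\Delta_\beta(u)B_{u+i\beta}(f,g).
\end{equation}
\end{Proposition}
\begin{proof}
The kernel is invariant under $b\mapsto b^{-1}$, so we may take $\beta=b$. Replace every $\kappa_k$ by $\kappa_k+\nu$ in the kernel and in $\Delta_b$. On the left, multiply the term $B_u(f,e^{2\pi b\ell_{I,J}}g)$ by $e^{2\pi b|J|\nu}$, keeping $\ell_{I,J}$ unchanged. By Lemma~\ref{lem:continue} both sides are holomorphic in $|\Im\nu|<\omega$. It suffices to prove their equality for $b-\omega<\Im\nu<\omega$, a nonempty range since $b<2\omega$.

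In this range, choose $\sigma$ with
\[
\max(0,\Im\nu+\eta-\omega)<\sigma<\Im\nu+\omega-b .
\]
Then \eqref{eq:Omega} holds whenever $\by$ is real and $-b\le\Im x_k\le0$ for all $k$. By Lemma~\ref{lem:continue}, the kernel has total momentum $\mom$ in $\bx$ and at most exponential growth on this tube. So Cauchy's theorem moves each difference operator from $g$ to the kernel, and the left side becomes the pairing of $\bt(u-ib/2)\cK_u$ with $f$ and $g$.

For real $\bx,\by$, the same $\sigma$ also works for $(u-ib,t,s)$ and $(u+ib,t+ib,s-ib)$. We may thus replace $\by$ by $\by+\rho$ in Lemma~\ref{lem:PG} and integrate all terms against $e^{2\pi i\mom\rho}$ over one contour. Since $\cK_{u+ib}(t+ib,s-ib)=e^{2\pi b\mom}\cK_{u+ib}(t,s)$, this gives $\bt(u-ib/2)\cK_u=\cK_{u-ib}+\Delta_b(u)\cK_{u+ib}$.
\end{proof}

\section{Spectrum of the closed chain}\label{sec:spectrum}

\subsection{Joint eigenfunctions}\label{sec:eigen}

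\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
\emph{Step 1: the basis.} Commuting compact normal operators have an orthonormal basis $(\psi_n)$ of joint eigenvectors. Write $\bQ(u)\psi_n=Q_n(u)\psi_n$. By normality, $(\bQ(u)f,\psi_n)=Q_n(u)(f,\psi_n)$. Lemma~\ref{lem:limit} then shows that $Q_n(u)\to1$ as stated in (2).

The holomorphic function $Q_n$ is therefore nonzero at some point of the line $\eta=\omega$, and $\psi_n$ lies in the range of $\bQ(u)$ at that point. By Lemma~\ref{lem:domain},
\begin{equation}\label{eq:regular}
\psi_n\in\Dom e^{2\pi a\ell_{I,J}}\qquad\text{for $0<a<\omega$ and all admissible $(I,J)$}.
\end{equation}
Fix $n$. By Proposition~\ref{prop:trace}, for some $\delta>0$ the function $\psi_n$ also belongs to the space $\cH_\delta$ with norm $\|f\|_\delta=\|e^{\delta|\bx|}f\|$. By Lemma~\ref{lem:core}, $\cD$ is dense in $\cH_\delta$.

\emph{Step 2: inserting $\psi_n$ in \eqref{eq:weak}.} We claim that for each $g\in\cD$,
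\[
|B_u(f,g)|\le C\|f\|_\delta\qquad(f\in\cD),
\]
locally uniformly in $\eta<2\omega$. For $\eta>0$ this follows from Proposition~\ref{prop:trace}. For $|\eta|\le\epsilon$ small, it follows from the last assertion of Lemma~\ref{lem:continue}. Now take $\beta=\min(b,b^{-1})$, so that $\beta\le\omega$. For $\eta<0$, equation \eqref{eq:weak} at $u+i\beta$ expresses $B_u(f,g)$ through $B_{u+i\beta}(f,H_r^\beta g)$ and $B_{u+2i\beta}(f,g)$. The claim follows by induction, lowering the bound on $\eta$ by $\beta$ at each step.

Hence $B_u(\psi_n,g)$ is defined by continuity, is holomorphic for $\eta<2\omega$, and satisfies \eqref{eq:weak} for both values of $\beta$. In the strip it equals $Q_n(u)(\psi_n,g)$. So $Q_n$ extends to the half-plane, and
\[
Q_n(u)\sum_re^{2\pi\beta r(u-i\beta/2)}(\psi_n,H_r^\beta g)=\bigl(Q_n(u-i\beta)+\Delta_\beta(u)Q_n(u+i\beta)\bigr)(\psi_n,g).
\]
Since $Q_n\not\equiv0$, the condition $(\psi_n,g)=0$ forces $(\psi_n,H_r^\beta g)=0$ for all $r$. Thus there are numbers $E^\beta_{n,r}$ with
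\begin{equation}\label{eq:weakeigen}
(\psi_n,H_r^\beta g)=E_{n,r}^\beta(\psi_n,g)\qquad(g\in\cD),
\end{equation}
and \eqref{eq:TQ} holds for $\eta<2\omega-\beta$.

Solving \eqref{eq:TQ} for $Q_n(u+ib)$ continues $Q_n$ meromorphically to $\BC$. A pole at $u+ib$ comes either from a pole at $u$ or $u-ib$, or from a zero $u=m_k+ij/b$ of $\Delta_b$. In the latter case $\Im u+b\ge2\omega$ forces $j\ge1$. This proves (2) and (3).

\emph{Step 3: self-adjointness.} Since $\beta/2<\omega$, \eqref{eq:regular} places $\psi_n$ in the form domain of $H_r^\beta$. As $\cD$ is a form core, \eqref{eq:weakeigen} says that $\psi_n$ is an eigenvector of the Friedrichs extension.

If $\beta<1$, then $\beta<\omega$. By \eqref{eq:regular} and Lemma~\ref{lem:core}, each $\psi_n$ then lies in the domain of the closure of $H_r^\beta|_\cD$. A closed symmetric operator with an orthonormal basis of eigenvectors is self-adjoint. Together with Proposition~\ref{prop:compact}, this proves (1).
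\end{proof}

\subsection{Permuting flavors around the closed chain}\label{sec:permute}

The trace of a product of $Q$-operators is the partition function of a lattice model on a torus. We read it by columns instead of rows, which exchanges flavor parameters and spectral parameters. This resembles the bispectral duality of XXZ chains; see \cite{JL}.

Fix $n\ge2$ and real $u_1,\dots,u_n,\rho$, with $u_0=u_n$. Extend vectors $\xi\in\BR^n$ by $\xi_{j+n}=\xi_j+\rho$. For $\xi,\xi'\in\BR^n$, put $t'_j=\xi'_j-\xi_j$ and $s'_j=\xi_j-\xi'_{j-1}$, and define
\[
\cT_m(\xi,\xi')=\prod_{j=1}^n\sw_{u_{j-1},m}(t_j'+s_j',-s_j')\,\vp(t'_j).
\]

\begin{Lemma}\label{lem:column}
The integral $\int_{\BR^n}\cT_m(\xi,\xi')\cT_{m'}(\xi',\xi'')\,d\xi'$ is symmetric in $m,m'\in\BR\cup\{\infty\}$.
\end{Lemma}
\begin{proof}
Let $t'',s''$ be the variables attached to $(\xi',\xi'')$. The product $\prod_j|\vp(-s_j'-h)\vp(-s_j''-h)|^{-1}$ is integrable in $\xi'$, and the other factors are bounded uniformly in $m,m'$. By dominated convergence we may assume that $m,m'$ are finite.

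Let $\cR'$ denote the kernel $\cR$ of the chain with $n$ sites, flavor parameters $(u_0,\dots,u_{n-1})$ and couplings $(\rho,0,\dots,0)$. Its variables \eqref{eq:ts} for the pair $(\xi,\xi')$ are $t',s'$. The reflection formula gives
\[
\frac{\vp(h-s)}{\vp(a-s-h)}=e^{\pi i(c_b-a)(a-2s)}\frac{\vp(s+h-a)}{\vp(s-h)} .
\]
Apply this to $\overline{\cT_m}$ with $a=u_{j-1}-m$ and $s=s_j'$, and use $\sum_j(t_j'+s_j')=\rho$. We obtain
\[
\overline{\cT_m(\xi,\xi')}=C_m\,e^{2\pi i\sum_j(c_b-u_{j-1})t'_j}\,\cR'_m(t'+h,s'),
\]
with $C_m$ independent of $\xi,\xi'$. In the product of two such kernels, the exponentials combine to a function of $\xi''-\xi$ that is independent of $m,m'$. It remains to show that
\[
\int_{\BR^n}\cR'_m(t'+\theta,s')\,\cR'_{m'}(t''+\theta,s'')\,d\xi'
\]
is symmetric in $m,m'$ at $\theta=h$.

For real $\theta$ this is \eqref{eq:pointwise} at the points $\xi-\theta$ and $\xi''+\theta$, with all couplings increased by $\theta$. For $0\le\Im\theta\le\omega/2$ the integrand is holomorphic in $\theta$ and dominated by the integrable function $C\prod_j|\vp(s'_j-h)\vp(s''_j-h)|^{-1}$. So the integral is continuous on this strip and holomorphic inside it, and the symmetry extends from real $\theta$ to $\theta=h$.
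\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:permute}]
It suffices to exchange $m_k$ and $m_{k+1}$. For $n\ge2$,
\[
\Tr\bR(u_1)\cdots\bR(u_n)=\int_\BR d\rho\,e^{2\pi i\mom\rho}\int\prod_{j=1}^n\cR_{u_j}[\bx^j,\bx^{j+1}],\qquad\bx^{n+1}=\bx^1+\rho .
\]
The inner integral is over all $x_l^j$, $1\le j\le n$, modulo simultaneous translation. The whole integral converges absolutely by \eqref{eq:rates}. In terms of the columns $\xi^{(l)}=(x_l^1,\dots,x_l^n)$, the integrand is $\prod_l\cT_{m_l}(\xi^{(l-1)}-\kappa_l,\xi^{(l)})$.

Fix the translation freedom using a column other than the $k$th, and integrate over $\xi^{(k)}$ first. Lemma~\ref{lem:column}, with $\xi=\xi^{(k-1)}-\kappa_k$ and $\xi''=\xi^{(k+1)}+\kappa_{k+1}$, shows that the trace is unchanged by the exchange.

These traces determine the eigenvalue functions of $\bR$ with their multiplicities. Indeed, let $\lambda$ be an eigenvalue function of either chain. By Theorem~\ref{thm:spectrum}(2), there is a real $u_0$ with $\lambda(u_0)\ne0$. Only finitely many eigenvalue functions $\lambda'$ of the two chains satisfy $|\lambda'(u_0)|\ge|\lambda(u_0)|$. Choose a polynomial $\Pi$ in the values at finitely many real points, equal to $1$ on $\lambda$ and to $0$ on the other such $\lambda'$. For each chain,
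\[
\lim_{j\to\infty}\lambda(u_0)^{-j}\Tr\bigl(\Pi(\bR)\bR(u_0)^j\bigr)
\]
is the multiplicity of $\lambda$. So the two bases can be matched in such a way that the functions $Q_n$ agree. The coefficients $\Delta_\beta$ also agree, so by \eqref{eq:TQ} the $E_{n,r}^\beta$ agree. The unitary operator matching the bases is the required one.
\end{proof}

\section{Removing flavors from the open chain}\label{sec:open}

In this section all operators act on $L^2(\BR^N)$, the parameters $u,m$ are real, and $d_k=x_k-x_{k-1}$. Products are ordered with the index increasing to the right. Define
\[
\bS_k(u)=\vp(p_k+u)\prod_{j>k}\vp(p_j+d_j+u)\vp(p_j+u),\qquad
\bD_k(m)=e^{\pi i\sum_{j\ge k}(p_j+m)^2}\prod_{j>k}\vp(d_j).
\]
Thus $\bS_k$ is the unflavored $Q$-operator on the sites $k,\dots,N$, and $[\bS_k(u),\bS_k(v)]=0$ by \cite[Section 4]{SS}. The operator $\bD_k$ is a form of the Dehn twist considered in \cite{SS}. The next lemma is essentially known from there; we prove it in the form we need.

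\begin{Lemma}\label{lem:Dehn}
The operators $\bD_k(m)$ and $\bS_k(u)$ commute.
\end{Lemma}
\begin{proof}
Write $\bD_k(m)=\Gamma\Phi$, where $\Gamma$ is the Gaussian factor. Then $\Gamma^{-1}x_j\Gamma=x_j-p_j-m$ for $j\ge k$, so $\Gamma^{-1}(p_j+d_j)\Gamma=p_{j-1}+d_j$ for $j>k$. The pentagon identity gives
\begin{align*}
\vp(p_j+d_j+u)\vp(p_j+u)&=\vp(d_j)^{-1}\vp(p_j+u)\vp(d_j),\\
\vp(p_{j-1}+u)\vp(p_{j-1}+d_j+u)&=\vp(d_j)\vp(p_{j-1}+u)\vp(d_j)^{-1}.
\end{align*}
Put $M=\vp(p_k+u)\prod_{j>k}\vp(d_j)^{-1}\vp(p_j+u)$. The first identity gives $\bS_k(u)=M\Phi$, and the second gives $\Gamma^{-1}\bS_k(u)\Gamma=\Phi M$. Hence $\Phi^{-1}\Gamma^{-1}\bS_k(u)\Gamma\Phi=\bS_k(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
For $k\in F$ put $W_k=\bS_k(m_k)\bD_k(m_k)^{-1}$. Let $k=\max F$ and $m=m_k$. Then
\[
\mathring\bQ^{F\setminus\{k\}}(u)=A(u)\,\vp(p_k+d_k+u)\,\bS_k(u),
\]
where $A(u)$ acts only on $x_1,\dots,x_{k-1}$. The operator $W_k$ commutes with $A(u)$ and, by Lemma~\ref{lem:Dehn}, with $\bS_k(u)$. For the middle factor we have
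\[
\bD_k(m)^{-1}\vp(p_k+d_k+u)\bD_k(m)=\vp(d_k+u-m).
\]
All factors of $\bS_k(m)$ except the first commute with $d_k$. So the pentagon identity gives
\[
\bS_k(m)\vp(d_k+u-m)\bS_k(m)^{-1}=\vp(d_k+u-m)\,\vp(p_k+d_k+u).
\]
Therefore $W_k\mathring\bQ^{F\setminus\{k\}}(u)W_k^{-1}=\mathring\bQ^F(u)$. For $F=\{f_1<\dots<f_s\}$, induction gives the first assertion with
\[
W=W_{f_s}\cdots W_{f_1}.
\]
By \cite[Theorem 1.1 and Proposition 8.3]{SS}, the $b$-Whittaker transform $\mathcal W$ is unitary from $L^2(\BR^N)$ onto the symmetric $L^2$ space of \eqref{eq:Sklyanin}, and it turns $\mathring\bQ^\varnothing(u)$ into multiplication by $\prod_\alpha\vp(u+a_\alpha)$. The operator $\mathcal WW^{-1}$ gives the second assertion.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$N=2$}
Take $\mom=0$ and $(\kappa_1,\kappa_2)=(\kappa,0)$. With $x=x_2-x_1$ and $p=p_2$,
\[
H_1^b=e^{2\pi bp}+e^{-2\pi bp}+e^{2\pi b(p+x)}+\qe\,e^{-2\pi b(p+x)}+e^{2\pi b(x-m_2)}+\qe\,e^{-2\pi b(x+m_1)} .
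\]
This is the mirror curve operator of $\mathbb P^1\times\mathbb P^1$ blown up at $|F|$ points. Discreteness of the spectrum of such one-variable operators is known \cite{KM,LST}. For $N\ge3$ there are several nonscalar Hamiltonians for each $\beta$, and discreteness of each one does not by itself give a joint eigenbasis.

For the open chain with $F=\{2\}$, the intertwiner is $W=\vp(p_2+m_2)e^{-\pi i(p_2+m_2)^2}$. It is a constant multiple of $\vp(-p_2-m_2)^{-1}$.

\subsection{$|F|=N$}
In \eqref{eq:TQ} with $\beta=b$, put $x=e^{2\pi bu}$ and replace the shifts $u\mapsto u\mp ib$ by commuting symbols $(x^Ny)^{\pm1}$. The result has the form
\[
x^Ny+\frac{(-1)^Ne^{2\pi b\mom}\qe}{y}\prod_{k=1}^N\bigl(1-xe^{-2\pi bm_k}\bigr)=\sum_{r=0}^Nh_rx^r .
\]
Up to the normalization of the coupling and the masses, this is the Seiberg--Witten curve of \cite[Section 6.1]{JKL} before the bulk is decoupled.

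\appendix

\section{Special functions}\label{app:special}

The facts through \eqref{eq:beta2} are standard; see \cite{FKV} and \cite[Section 2]{SS}. The function
\[
\vp(z)=\exp\Bigl(\frac14\int_{\BR+i0}\frac{e^{-2izt}}{\sinh(bt)\sinh(t/b)}\frac{dt}t\Bigr),\qquad|\Im z|<\omega,
\]
extends meromorphically to $\BC$. Its poles are $c_b+ib\BZ_{\ge0}+ib^{-1}\BZ_{\ge0}$ and its zeros are their negatives. Put $\zeta=e^{\pi i(1-4c_b^2)/12}$. Then $\vp(z-c_b)\sim-2\pi iz/\zeta$ as $z\to0$, and
\begin{equation}\label{eq:basic}
\overline{\vp(z)}=\frac1{\vp(\bar z)},\qquad\vp(z)\vp(-z)=\vp(0)^2e^{\pi iz^2},\qquad
\frac{\vp(z-i\beta/2)}{\vp(z+i\beta/2)}=1+e^{2\pi\beta z}.
\end{equation}
As $\Re z\to-\infty$, $\vp(z)\to1$ uniformly on horizontal strips. So on such a strip, at a fixed distance from the poles of $\vp^{\pm1}$,
\begin{equation}\label{eq:asym}
|\vp(z)|^{\pm1}\le Ce^{\mp2\pi z_+\Im z}.
\end{equation}
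For a canonical pair with $[p,x]=\frac1{2\pi i}$, the pentagon identity is $\vp(p)\vp(x)=\vp(x)\vp(p+x)\vp(p)$. For real $a$ and $0<\epsilon<\omega$,
\begin{align}
\frac{\vp(a)\vp(w)}{\vp(a+w-c_b)}&=\zeta^{-1}\int_{\BR+i\epsilon}\frac{\vp(\tau+a)}{\vp(\tau-c_b)}e^{2\pi i\tau(w-c_b)}d\tau,&&0<\Im w<\omega,\label{eq:beta1}\\
\frac{\vp(a+w+c_b)}{\vp(a)\vp(w)}&=\zeta\int_{\BR-i\epsilon}\frac{\vp(\tau+c_b)}{\vp(\tau+a)}e^{-2\pi i\tau(w+c_b)}d\tau,&&-\omega<\Im w<0.\label{eq:beta2}
\end{align}

We also need the known analogs of the Heine and Euler transformations (see \cite{FKV,Kas}), and we recall their derivation. For real $a_1,a_2,a_3$ and $|\Im w|<\omega$, put
\[
\Psi(a_1,a_2;a_3;w)=\int_{\BR+h}\frac{\vp(\tau+a_1)\vp(\tau+a_2)}{\vp(\tau-c_b)\vp(\tau+a_3-c_b)}e^{2\pi i\tau(w-c_b)}d\tau .
\]
Let $w$ be real. Use \eqref{eq:beta1} to write $\vp(\tau+a_2)/\vp(\tau+a_3-c_b)$ as an integral over $\tau'\in\BR+h$. The double integrand is $O(e^{-\pi\omega(|\tau|+|\tau'|)})$. Integrating over $\tau$ by \eqref{eq:beta1} gives
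\[
\Psi(a_1,a_2;a_3;w)=\frac{\vp(a_1)}{\vp(a_3-a_2)}\Psi(w,a_3-a_2;a_1+w;a_2).
\]
Applying this three times yields, with $w'=a_1+a_2-a_3+w$,
\begin{equation}\label{eq:Euler}
\Psi(a_1,a_2;a_3;w)=\frac{\vp(a_1)\vp(a_2)\vp(w)}{\vp(a_3-a_2)\vp(a_3-a_1)\vp(w')}\Psi(a_3-a_2,a_3-a_1;a_3;w').
\end{equation}
By analytic continuation, \eqref{eq:Euler} holds for $|\Im w|<\omega$.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:limit}}\label{pf:limit}

Take $\sigma=\frac14\min(b,b^{-1})$, so that $\sigma\le\omega/4$. For $f\in\cD$,
\[
\bQ(u)f(\bx)=\int_{(\BR+i\sigma)^N}\cA_u(t,s)f(\by)\,dt,\qquad\by=\bx+t,\quad s_k=d_k-t_{k-1}.
\]
In the region $|\Im t_k|\le\sigma$ the only poles are at $t_k=0$, where $K_u(t_k)\sim-1/(2\pi it_k)$.

In this region the factors $\vp(s_k+u-m_k)$ are bounded uniformly in $\Re u$, since their arguments have imaginary part in $[\omega/4,3\omega/4]$. By \eqref{eq:relations} and \eqref{eq:asym},
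\[
|\vp(t_k+s_k)/\vp(s_k)|\le Ce^{C|\by|+2\pi\sigma(t_k)_-}.
\]
The decay of $f$ absorbs $e^{C|\by|}$. So, away from the poles, the integrand is bounded by
\[
Ce^{-|\by|}\prod_ke^{-2\pi\Re u\,\Im t_k}\,e^{-2\pi(\omega/2-\sigma)|\Re t_k|},
\]
with $C$ independent of $\Re u$. Its residues obey the same bound.

Move each contour to $\BR-i\sigma$. This gives $2^N$ terms, in which each $t_k$ is either set to zero or integrated over $\BR-i\sigma$. Since $|\bx|\le|\by|+2\sum|\Re t_k|$, every term with an integration is $O(e^{2\pi\sigma\Re u-\delta|\bx|})$ for $\Re u\le0$ and some $\delta>0$. These terms tend to zero in $\cH$. The remaining term is $f(\bx)\prod_{k\in F}\vp(d_k+u-m_k)$, which tends to $f$ by dominated convergence. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:star}}\label{pf:star}

Put
\[
X=x'-x,\quad Z=z'-z,\quad D=z-x,\quad D'=z'-x',\quad Y=X+D'=Z+D .
\]
The involution $\iota:(x,x';z,z')\mapsto(-z',-z;-x',-x)$ exchanges $X$ with $Z$ and $D$ with $D'$, and it fixes $Y$. We must show that $\vp(X)\cI/\chi(D')$ is $\iota$-invariant. For $|\Im\lambda|<\omega$, define
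\[
\cE(\lambda)=\frac{\vp(X)\vp(-D')}{\vp(\lambda-D')}\int_\BR e^{2\pi i\lambda(y-z')}\frac{\vp(y-z+h)\,\vp(z'-y+h)}{\vp(y-x-h)\,\vp(x'-y-h)}\,dy .
\]
Substitute $\tau=y-x+h$. Apply the reflection formula to $\vp(X)$ and to the two factors containing $-y$. This gives
\[
\cE(\lambda)=\vp(0)^2e^{\pi i(Y+c_b)^2-2\pi i\lambda(Y+h)}\frac{\vp(-D')}{\vp(-X)\vp(\lambda-D')}\Psi(-D,-X;-Y;\lambda-D').
\]
By \eqref{eq:Euler},
\[
\Psi(-D,-X;-Y;\lambda-D')=\frac{\vp(-D)\vp(-X)\vp(\lambda-D')}{\vp(-D')\vp(-Z)\vp(\lambda-D)}\Psi(-D',-Z;-Y;\lambda-D).
\]
Hence $\cE(\lambda)$ is $\iota$-invariant.

Now let $\lambda=u-v$. We have $u(y-x)-v(y-z)=\lambda(y-z')+\lambda Y+vD$. For $m=\infty$ it follows that
\[
\frac{\vp(X)\cI}{\chi(D')}=e^{2\pi i(\lambda Y+vD+vD')}\cE(\lambda),
\]
which is invariant.

For finite $m$ the integrand of $\cI$ has one more ratio. By \eqref{eq:beta2}, it equals
\[
\frac{\vp(x'-y+h+u-m)}{\vp(z'-y-h+v-m)}=\zeta\int_{\BR-i\epsilon}\frac{\vp(\lambda-D')\,\vp(\tau+c_b)}{\vp(\lambda+\tau-D')}e^{2\pi i\tau(y-z'-h-v+m)}d\tau .
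\]
For small $\epsilon$ the resulting double integrand decays exponentially in $y$ and $\tau$. Integrating over $y$ first gives
\[
\frac{\vp(X)\cI}{\chi(D')}=\zeta\,e^{2\pi i(\lambda Y+vD+vD')}\int_{\BR-i\epsilon}\vp(\tau+c_b)\,e^{2\pi i\tau(m-v-h)}\,\cE(\lambda+\tau)\,d\tau,
\]
which is again invariant. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:continue}}\label{pf:continue}

The poles of $\cA_u(t+\rho,s-\rho)$ in $\rho$ lie on vertical half-lines. These descend from $-t_k$ and, for $k\in F$, from $s_k+u-m_k-c_b$, and they ascend from $s_k+c_b$. By \eqref{eq:Omega}, the line $\BR+i\sigma$ separates the two kinds, and the factors $\vp(t_k+s_k)$ are regular.

Let $L$ exceed by $1$ the largest absolute value of the real part of a pole. Choose $\sigma'\le\sigma$ with $\sigma'<\eta-\Im t_k$ for all $k$. Integrate from $-\infty+i\sigma$ to $L+i\sigma$, then to $L+i\sigma'$, and then to $+\infty+i\sigma'$. By \eqref{eq:bounds}, site $k$ contributes the following decay rates, divided by $2\pi$:
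\begin{itemize}
\item for $\Re\rho\ge L$, the rate $\eta-\Im t_k-\sigma'$;
\item for $\Re\rho\le-L$, the rate $\omega$ if $k\in F$, and $\omega-\eta+\sigma-\Im s_k$ if $k\notin F$.
\end{itemize}
All are positive. So the integral converges and is independent of the choices by Cauchy's theorem. It is holomorphic because the contour can be kept fixed locally. For real $t,s$ and $\eta>0$ we may take $\sigma'=\sigma$, which recovers \eqref{eq:reduced}. Translating the contour proves the identity for $\cK_u(t+a,s-a)$.

On the part of the contour with $|\Re\rho|\le L$, \eqref{eq:bounds} and \eqref{eq:asym} bound the integrand by $Ce^{AL}$. The tails decay from this bound at the rates above. This proves the growth estimate.

Finally, let $t,s$ be real and $|\eta|\le\epsilon$, and take $\sigma=\epsilon$, $\sigma'=-2\epsilon$. Then $|\vp(t_k+s_k)|=1$, and every exponent in \eqref{eq:bounds} that can be positive has coefficient $O(\epsilon)$. Hence $A=O(\epsilon)$. \hfill$\square$

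\end{document}
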